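\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\bf Existence of Ramanujan-Type Identities\\ with Integer Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Chen, Du and Zhao gave an algorithm that searches for a Ramanujan-type identity for $b(mn+t)$, where $b(n)$ is generated by a generalized eta-quotient. It produced a witness identity with integer coefficients for $p(11n+6)$, but it was not known to succeed in general. We prove that it succeeds at every admissible level $N\ge4$, and that every congruence $b(mn+t)\equiv0\pmod u$ has a witness identity with integer coefficients in two explicit infinite products. We also compare the ring of modular functions for $\Gamma_1(N)$ having integer coefficients and a pole only at infinity with the subring generated by its generalized eta-quotients. The index is finite, its prime factors divide $N$, and it equals one when $N$ is prime. However, it exceeds one for almost all $N$, because of weight one forms modulo $p$ that do not lift to characteristic zero.

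\section{Introduction}

Let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane $\mathbb H$, and write
\[
(a;q)_\infty=\prod_{n\ge0}(1-aq^n),\qquad (a,a';q)_\infty=(a;q)_\infty(a';q)_\infty .
\]
We study the partition functions $b(n)$ given by
\begin{equation}\label{b}
\sum_{n=0}^\infty b(n)q^n=\prod_{\delta|M}(q^\delta;q^\delta)_\infty^{r_\delta}
\prod_{\delta|M,\ 0<g<\delta}(q^g,q^{\delta-g};q^\delta)_\infty^{r_{\delta,g}}
\end{equation}
with integer exponents. Those with all $r_{\delta,g}=0$ form the class of Radu \cite{Radu09,Radu15}, which contains the ordinary partition function $p(n)$.

Put $P_2(\alpha)=\{\alpha\}^2-\{\alpha\}+\frac16$, $\eta(\tau)=q^{1/24}(q;q)_\infty$ and
\[
\eta_{\delta,g}(\tau)=q^{\frac\delta2P_2(g/\delta)}(q^g,q^{\delta-g};q^\delta)_\infty\qquad(0<g<\delta).
\]
A \emph{generalized eta-quotient of level $N$} is a product of integer powers of the functions $\eta(\delta\tau)$ and $\eta_{\delta,g}(\tau)$ with $\delta|N$. For $0\le t<m$ let
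\[
g_{m,t}(\tau)=q^{\frac{t-\ell}m}\sum_{n=0}^\infty b(mn+t)q^n,\qquad
\ell=-\frac1{24}\sum\delta r_\delta-\sum\frac\delta2P_2\Big(\frac g\delta\Big)r_{\delta,g}.
\]
We leave aside the trivial case $g_{m,t}=0$. Modular functions are understood to be holomorphic on $\mathbb H$ and meromorphic at the cusps.

Radu \cite{Radu15} turned the search for identities like those of Ramanujan and Kolberg \cite{Kolberg} into an algorithm on $\Gamma_0(N)$. Chen, Du and Zhao \cite{CDZ} carried it over to $\Gamma_1(N)$. They work with the set $GE^\infty(N)$ of generalized eta-quotients of level $N$ that are modular functions for $\Gamma_1(N)$ with no pole except at the cusp $\infty$. Their algorithm looks for a generalized eta-quotient $\phi$ such that $F=\phi g_{m,t}$ is a modular function for $\Gamma_1(N)$. It then looks for a quotient $h$ of elements of $GE^\infty(N)$ such that $hF$ has a pole only at $\infty$. Finally it tests whether $hF$ lies in the span $\langle GE^\infty(N)\rangle_\Q$, and if so, it returns the identity. In this way they obtained an identity with integer coefficients that exhibits the congruence $p(11n+6)\equiv0\pmod{11}$, see \cite[Theorem 1.1]{CDZ}. They left open whether $\phi$ exists and whether the final test is passed in general.

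Our first result is that every congruence for $b(mn+t)$ has such a witness. The \emph{admissible} levels $N$ are defined in Sect.~\ref{s2}. They include $N=24mM$ and all the levels allowed in \cite{CDZ}.

\begin{thm}\label{witness}
Let $N\ge4$ be admissible for $b(mn+t)$, and let
\begin{equation}\label{xy}
x=q\frac{(q,q^{N-1};q^N)_\infty^5(q^3,q^{N-3};q^N)_\infty^3}{(q^2,q^{N-2};q^N)_\infty^8},\qquad
y=q\frac{(q,q^{N-1};q^N)_\infty^4(q^4,q^{N-4};q^N)_\infty}{(q^2,q^{N-2};q^N)_\infty^5}.
\end{equation}
Suppose that the integer $u\ge1$ divides $b(mn+t)$ for all $n\ge0$. Then there are a generalized eta-quotient $\phi$ of level $N$ and a polynomial $W$ with integer coefficients such that
\[
q^{\frac{t-\ell}m}\phi(\tau)\sum_{n=0}^\infty b(mn+t)q^n=u\,W(x,y).
\]
\end{thm}

The case $u=1$ gives an identity for every progression. Next we settle the success of the algorithm itself.

\begin{thm}\label{algo}
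The algorithm of Chen, Du and Zhao succeeds at every admissible level $N\ge4$: the functions $\phi$ and $h$ exist, and $hF\in\langle GE^\infty(N)\rangle_\Q$ for every choice of them. Moreover, for $u$ as above, $hF/u$ is an integer linear combination of elements of $GE^\infty(N)$ for a suitable $h$, and for every $h$ if $N$ is prime. At the levels $N=2$ and $N=3$ the algorithm can fail.
\end{thm}

Behind this lies a statement about all modular functions. Let $A(N)$ be the ring of modular functions for $\Gamma_1(N)$ with expansion in $\Z((q))$. Let $R(N)$ be the subring of those with no pole except at $\infty$, and let $S(N)\subseteq R(N)$ be the $\Z$-span of $GE^\infty(N)$. The best one could hope for is that $S(N)=R(N)$ for all $N\ge2$. This is true after inverting $N$, true for prime $N$, and false for almost all $N$.

\begin{thm}\label{index}
For every $N\ge2$ the index $i(N)=[R(N):S(N)]$ is finite. Furthermore:
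\begin{enumerate}
\item[\rm(1)] Every prime factor of $i(N)$ divides $N$.
\item[\rm(2)] If $N$ is prime, then $i(N)=1$.
\item[\rm(3)] For each prime $p\ge7$, the integers $N$ with $p\,\|\,N$ and $p\nmid i(N)$ have density zero. The integers $N$ with $i(N)>1$ have density one.
\end{enumerate}
\end{thm}

In particular, $\langle GE^\infty(N)\rangle_\Q$ contains every modular function for $\Gamma_1(N)$ with rational coefficients and a pole only at $\infty$. The analogous assertion for ordinary eta-quotients on $\Gamma_0(N)$ is false, as Hemmecke, Paule and Radu \cite{HPR} found for $N=121$. We do not determine exactly which composite $N$ have $i(N)=1$.

The closest earlier results allow poles at all cusps, as well as denominators. Eum, Koo and Shin \cite{EKS} wrote any modular function as a sum of modular units of higher level. Koo and Yoon \cite{KY} generated $A(N)\otimes\Q$ by modular units when $N$ is divisible by $4,5,6,7$ or $9$. Streng \cite{Streng} did so for all $N\ge4$ by means of the Tate normal form, and he determined the unit group. For the corresponding model over $\Z[1/N]$, see Jin \cite{Jin}. The products \eqref{xy} come from Streng's formulas, and Sect.~\ref{s3} combines them with the $q$-expansion principle to obtain integrality, also at the primes dividing $N$. The existence of $\phi$ is proved in Sect.~\ref{s2}, and the three parts of Theorem~\ref{index} in Sects.~\ref{s4}--\ref{s6}.

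\section{Existence of the Modular Function}\label{s2}

Write $\ee(\alpha)=e^{2\pi i\alpha}$, $k=\sum r_\delta$, and $\prod\delta^{|r_\delta|}=2^\nu j$ with $j$ odd. Let $\kappa=\gcd(m^2-1,24)$, which is the largest divisor of $24$ prime to $m$. We call $N$ \emph{admissible} if the following conditions hold.
\begin{description}
\item[1] $N$ is divisible by $M$ and by each prime factor of $m$.
\item[2] The following six numbers are integers:
\[
\frac{\kappa N(t-\ell)}m,\quad \frac{\kappa Nk}8,\quad \frac{\kappa mN^2}{24}\sum\frac{r_\delta}\delta,\quad
\frac{\kappa N}2\sum\frac g\delta r_{\delta,g},\quad \frac{\kappa N}4\sum r_{\delta,g},\quad \frac{\kappa mN^2}{12}\sum\frac{r_{\delta,g}}\delta.
\]
\item[3] If $m$ is even, then either $4|N$ and $8|N\nu$, or $2|\nu$ and $8|N(j-1)$.
\end{description}
These restate conditions 1--9 of \cite[Sect.~10]{CDZ}. The tenth condition there is not needed.

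\begin{thm}\label{phi}
If $N\ge4$ is admissible, then $\phi g_{m,t}$ is a modular function for $\Gamma_1(N)$ for some generalized eta-quotient $\phi$ of level $N$.
\end{thm}

The proof uses only the matrices $T=\mat1101$ and $U=\mat10N1$. The first lemma follows Radu's computation in \cite{Radu09}.

\begin{lem}\label{U}
If $N$ is admissible, then
\[
g_{m,t}(U\tau)=\varepsilon\,(N\tau+1)^{k/2}g_{m,t}(\tau),\qquad
\varepsilon=\ee\Big(-\frac{mN}{24}\sum\frac{r_\delta}\delta-\frac{mN}{12}\sum\frac{r_{\delta,g}}\delta\Big).
\]
\end{lem}

\begin{proof}
Let $f=q^{-\ell}\sum b(n)q^n$, a generalized eta-quotient of level $M$. Take $\gamma=\mat a\beta cd\in\Gamma_1(M)$ with $a,c>0$ and $\gcd(a,6)=1$. The laws of Newman \cite[Lemma 2]{Newman} and Robins \cite[Theorem 2]{Robins} give $f(\gamma\tau)=\varepsilon(\gamma)(c\tau+d)^{k/2}f(\tau)$, where
\begin{multline}\label{mult}
\varepsilon(\gamma)=\Big(\frac ca\Big)^k\Big(\frac{2^\nu j}a\Big)\,
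\ee\Big(-a\beta\ell-\frac{ac}{24}\sum\frac{r_\delta}\delta-\frac{ac}{12}\sum\frac{r_{\delta,g}}\delta\\
+\frac{(a-1)k}8+\frac{a-1}2\sum\Big(\frac g\delta-\frac12\Big)r_{\delta,g}\Big).
\end{multline}
We have
\begin{equation}\label{sieve}
g_{m,t}=\frac1m\sum_{\lambda\bmod m}f_\lambda,\qquad
f_\lambda(\tau)=\ee\Big(-\frac{\lambda(t-\ell)}m\Big)f\Big(\frac{\tau+\lambda}m\Big).
\end{equation}
Represent each class by a multiple $\lambda\ge0$ of $\kappa$. Then $a=1+\lambda N$ is prime to $6N$, hence to $24mM$. Choose $\mu$ with $a\mu\equiv\lambda\pmod{24mM}$ and put $\beta=(\lambda-a\mu)/m$. The map $\lambda\mapsto\mu$ permutes the classes modulo $m$, and
\[
\mat1\lambda0mU=\gamma\mat1\mu0m,\qquad \gamma=\mat a\beta{mN}{1-\mu N}.
\]
Therefore
\[
f_\lambda(U\tau)=\ee\big((\mu-\lambda)(t-\ell)/m\big)\,\varepsilon(\gamma)(N\tau+1)^{k/2}f_\mu(\tau).
\]
Now $\lambda-\mu=m\beta+\lambda\mu N$, $24M|\beta$ and $24M\ell\in\Z$. By condition 2, the first factor is $1$ and the exponential in \eqref{mult} equals $\varepsilon$.

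It remains to treat the Jacobi symbols. If $8|\kappa N$, then $a\equiv1$ modulo $8$ and modulo each prime factor of $mNj$, so both symbols are $1$. Otherwise $m$ is even, $8\nmid N$, and $k$ is even by condition 2. Condition 3 shows that $\nu$ is even and $8|N(j-1)$. Hence $(\frac{2^\nu j}a)=(-1)^{(j-1)(a-1)/4}(\frac aj)=1$. Summing over $\lambda$ finishes the proof.
\end{proof}

From now on, for $N\ge4$, we write $E_i=\eta_{N,i}$ and $N^*=\gcd(2,N)N$. Let $\mathcal C$ be the set of nonzero functions that are modular for some $\Gamma(L)$, have rational Fourier coefficients, and are multiplied by constants under $T$ and $U$. This set is closed under products, and it contains the generalized eta-quotients of level $N$ and weight zero.

\begin{lem}\label{char}
Let $N\ge4$ and $f\in\mathcal C$. There is a generalized eta-quotient $\phi$ of level $N$ such that $\phi f$ is invariant under $\Gamma_1(N)$.
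\end{lem}

\begin{proof}
Take $L$ sufficiently divisible. The image of $\Gamma_1(N)$ in $SL_2(\Z/L)$ is a product of groups $G_p$ over the primes $p|L$, and $G_p$ is generated by the images of $T$ and $U$. For $p\nmid N$ this is clear. For $p|N$, multiply a given matrix on the left by powers of $U$, $T$ and $U$ in turn, so that its first column becomes $(a,N)$, then $(1,N)$, then $(1,0)$. Since $T$ and $U$ have $p$-power order in $G_p$, they generate the whole product. Thus $f\circ\gamma=\chi(\gamma)f$ for a character $\chi=\prod\chi_p$ of $\prod G_p$.

The group $GL_2(\Z/L)$ acts on modular functions for $\Gamma(L)$ with coefficients in $\Q(\ee(1/L))$, and $\sigma_a=\mat100a$ acts on the coefficients by $\ee(1/L)\mapsto\ee(a/L)$, see \cite[Chapter 6]{Lang}. As $\sigma_a$ fixes $f$ and $\sigma_a^{-1}U^a\sigma_a=U$, we get $\chi(U)^{a^2}=\chi(U)$ for all $a$ prime to $L$. Hence $\chi(U)^{24}=1$. For odd $N$ we even have $\chi(U)^{12}=1$, because $\chi_2$ is then a character of $SL_2(\Z)$. Under $U$, the function $E_1$ is multiplied by $\ee(-1/12)$, and for even $N$ the function $\eta(N\tau/2)/\eta(N\tau)$ is multiplied by $\ee(-1/24)$. Multiplying $f$ by a power of one of them, we may assume that $\chi(U)=1$. Then $\chi_p(U)=1$ for all $p$.

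We claim that $\chi(T)^{N^*}=1$. If $p\nmid N$, then $T$ is conjugate in $G_p$ to a power of $U$, so $\chi_p(T)=1$. If $p|N$, conjugation by $\mathrm{diag}(1+N,(1+N)^{-1})\in G_p$ gives $\chi_p(T)^{N(N+2)}=1$. This suffices unless $p=2$ and $N\equiv2\pmod4$. In that case $\mat10{-2}1$ is a power of $U$ in $G_2$, and $T\mat10{-2}1$ has order $4$. So $\chi_2(T)^4=1$, and the claim follows.

Finally, $E_1^2E_3/E_2^3$ is invariant under $U$. Under $T$ it is multiplied by $\ee((N-1)/2N)$, a root of unity of exact order $N^*$. Multiplying $f$ by a power of this function makes $\chi$ trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phi}]
In \eqref{sieve}, $f_\lambda/\eta^k$ is a constant times the weight zero quotient $f(\tau')/\eta^k(m\tau')$ at $\tau'=(\tau+\lambda)/m$. It is therefore modular for some $\Gamma(L)$. By Lemma~\ref{U}, $g_{m,t}/\eta^k\in\mathcal C$, and Lemma~\ref{char} applies.
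\end{proof}

The bound $N\ge4$ is sharp. Take $\sum b(n)q^n=(q;q)_\infty^k$, $t=0$ and $m=N$, where $(k,N)=(8,2)$ or $(3,3)$. These levels are admissible, and $\phi$ must have the form $\eta^a(\tau)\eta^{-k-a}(N\tau)$. Invariance under $U$ and $T$ requires
\begin{equation}\label{fail}
a\equiv0\equiv a+12\pmod{24}\quad\text{if }N=2,\qquad 2a\equiv0\equiv2a+8\pmod{24}\quad\text{if }N=3,
\end{equation}
and neither system has a solution.

\section{Witness Identities}\label{s3}

Let $N\ge4$, and let $GE(N)$ be the group of generalized eta-quotients of level $N$ that are modular functions for $\Gamma_1(N)$. An elliptic curve $\cE$ with a point $P$ of order greater than $3$ has a unique Tate normal form
\[
Y^2+(1+y)XY+xY=X^3+xX^2,\qquad P=(0,0).
\]
Its discriminant is $D=-x^3D_0$, where
\[
D_0=y^4+3y^3+(8x+3)y^2+(1-20x)y+16x^2-x.
\]
Let $\psi_k\in\Z[x,y]$ be the $k$th division polynomial evaluated at $P$, so that $kP=0$ if and only if $\psi_k=0$. We have $\psi_2=x$, $\psi_3=x^3$ and $\psi_4=x^5y$. We use three facts from Streng \cite[Theorem 1.2, Sects.~2 and 3]{Streng}, whose $B,C$ are our $-x,-y$.
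\begin{description}
\item[(S1)] The map $\tau\mapsto(\C^*/q^{N\Z},q)$ identifies the coordinate ring of the curve $Y_1(N)$ over $\Q$, which classifies pairs $(\cE,P)$ with $P$ of order $N$, with the ring of modular functions for $\Gamma_1(N)$ having rational coefficients.
\item[(S2)] The unit group of this ring is $\Q^*\cdot GE(N)$, and $GE(N)$ consists of the products $\prod_{k\le N/2}E_k^{a_k}$ with $a_k\in\Z$, $12\,|\sum a_k$ and $N^*|\sum k^2a_k$.
\item[(S3)] If $(\cE,P)=(\C^*/Q^\Z,z)$ and $\vartheta_k=z^{-k/2}(z^k,Q/z^k;Q)_\infty$, then
\[
\psi_k=\Big(\frac{\vartheta_1^2\vartheta_3}{\vartheta_2^3}\Big)^{k^2-1}\frac{\vartheta_k}{\vartheta_1},\qquad
D=Q\Big(\frac{\vartheta_1^3\vartheta_3}{\vartheta_2^3}\Big)^{12}.
\]
\end{description}
With $Q=q^N$ and $z=q$, we see that $x,y$ are the products \eqref{xy}, and that $D,\psi_2,\dots,\psi_{N-1}\in GE(N)$.

\begin{thm}\label{A}
For $N\ge4$ we have $A(N)=\Z[x,y,(D\psi_2\cdots\psi_{N-1})^{-1}]$. This is the coordinate ring of the scheme $\mathcal Y$ over $\Z$ that classifies pairs $(\cE,P)$ with $NP=0$ and $P$ of exact order $N$ in each geometric fiber.
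\end{thm}

\begin{proof}
The reduction to Tate normal form divides only by quantities that are invertible when $2P$ and $3P$ are nowhere zero. So it works locally over any base, and globally by uniqueness. Thus $\mathcal Y$ is a closed subscheme of the open set $D\psi_2\cdots\psi_{N-1}\ne0$ in the affine plane over $\Z$.

The scheme $\mathcal Y$ is a smooth curve over $\Z$ with geometrically irreducible fibers. For $N=4$ it is the open set $x(1-16x)\ne0$ in the line $y=0$. For $N\ge5$, passing to $\cE/\langle P\rangle$ and the kernel of the dual isogeny identifies $\mathcal Y$ with the scheme of elliptic curves with an embedded $\mu_N$. For that scheme the assertion is contained in \cite[Theorem 9.3.7]{DI}.

By flatness, the coordinate ring of $\mathcal Y$ is the ring $A'\subseteq A(N)$ on the right side of the asserted equality. For each prime $p$, the ring $A'/pA'$ is a one-dimensional domain of finite type over $\F_p$. Its map to $\F_p((q))$ has infinite image, since $x=q+\cdots$, so this map is injective. Hence $A(N)/A'$ has no $p$-torsion. By (S1) it is a torsion group, so it vanishes.
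\end{proof}

\begin{proof}[Proof of Theorem \ref{witness}]
With $\phi$ from Theorem~\ref{phi}, we have $\phi g_{m,t}/u\in A(N)$. By Theorem~\ref{A}, multiplication by a power of $D\psi_2\cdots\psi_{N-1}\in GE(N)$ brings this function into $\Z[x,y]$. Absorb that power into $\phi$.
\end{proof}

For example, Kolberg's identity for $p(5n)$, recalled in \cite[Sect.~1]{CDZ}, has $N=5$ and $W=1-3x$. For $p(11^3\cdot13\,n+237)$ the level $143$ is admissible, since $24\cdot237-1=11^2\cdot47$. So Atkin's congruence modulo $13$ on this progression has a witness identity of level $143$.

\section{Functions with a Pole Only at Infinity}\label{s4}

For $N=2,3,4$, the function $z=(\eta(\tau)/\eta(N\tau))^{24/(N-1)}=q^{-1}+\cdots$ lies in $GE^\infty(N)$, and so $R(N)=\Z[z]=S(N)$. We now assume $N\ge5$ and write $A,R,S$ for the three rings. Our aim is the following statement.

\begin{thm}\label{finite}
The group $R/S$ is finite and is annihilated by a power of $N$.
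\end{thm}

We recall the description of the cusps by Tate curves, see \cite[Sect.~9]{DI} and \cite[Chapter 2]{KL}. By a cusp we mean a cuspidal closed point $c$ of $X_1(N)$ over $\Q$. Near a complex point of $c$,
\[
(\cE,P)=(\C^*/Q^\Z,\ \zeta^{1/d}Q^{a/d}),\qquad N=dd',\quad\gcd(a,d)=1,
\]
where $\zeta$ is a primitive $d'$th root of unity, and $Q^{1/d}$ is a local parameter. The residue field $\Q(c)$ is $\Q(\zeta)$ if $d\ge3$, and $\Q(\zeta+\zeta^{-1})$ if $d\le2$. Let $\cO_c$ be its ring of integers. The cusp $\infty$ has $d=N$. By the product expansion of Siegel functions, the leading coefficient of $E_k$ at $c$ is a root of unity, multiplied by $1-\zeta^{k/d}$ if $d|k$. Consequently,
\begin{equation}\label{val}
h(c)\in\cO_c[1/d']^\times\quad\text{if $h\in GE(N)$ has order zero at $c$.}
\end{equation}

Letting $Q\to0$ in (S3), and putting $v=z/(1+z)^2$, we obtain
\begin{equation}\label{nodal}
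x=v(1-v)^3,\quad y=v(1-2v),\quad D=0,\quad
\psi_k=\big(v(1-v)^2\big)^{\frac{k^2-1}2}\sum_{|i|<k/2}z^i\quad(k\text{ odd}).
\end{equation}
These values of $x$ and $y$ satisfy
\begin{equation}\label{inv}
1-8y=(1-4v)^2,\qquad (1-8y)v=2y^2-7y+8x.
\end{equation}
Note also that $A^\times=\pm GE(N)$, by (S2).

\begin{lem}\label{local}
For each cusp $c$ there is an $h_c\in A^\times$ with a simple zero at $c$. Moreover, the values at $c$ of the elements of $A^\times$ of order zero at $c$ generate $\cO_c[1/N]$ over $\Z[1/N]$.
\end{lem}

\begin{proof}
By Theorem~\ref{A}, the maps $(\cE,P)\mapsto(\cE,jP)$ with $\gcd(j,N)=1$ induce automorphisms of $A$. So we may assume $a=1$. If $d=N$, then $c=\infty$, and we take $h_c=x$.

If $d=1$, take $h_c=D$. The values of the units $x,y$ are given by \eqref{nodal} with $z=\zeta$. Let $B$ be the $\Z[1/N]$-algebra that these values generate. Since $\cO_c[1/N]$ is integral over $B$, an element of $B$ that is invertible in $\cO_c[1/N]$ is invertible in $B$. This applies to $1-8y=((1-\zeta)/(1+\zeta))^4$, so $v\in B$ by \eqref{inv}. It then applies to $v$, so $\zeta+\zeta^{-1}=1/v-2\in B$.

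Now let $1<d<N$, and let $X_i$ be the $X$-coordinate of $iP$. If none of $i,j,i\pm j$ is divisible by $N$, then $X_i-X_j$ vanishes nowhere on $\mathcal Y$ and so lies in $A^\times$. A ratio of two such differences does not depend on the Weierstrass equation. It can therefore be computed with $X_i$ replaced by
\[
\wp_i=\sum_{n\in\Z}\frac{Q^ns^i}{(1-Q^ns^i)^2},
\]
where $P=s$ and $s^d=\zeta Q$. In the local parameter $s$,
\[
\wp_{1+id}=\zeta^is+\zeta^{-i-1}s^{d-1}+O(s^2),\qquad
\wp_{id}=\frac{\zeta^i}{(1-\zeta^i)^2}+O(s)\quad(d'\nmid i).
\]
The coefficient of $s$ in $\wp_1-\wp_{1+d}$ is $1-\zeta$ if $d\ge3$, and $(1-\zeta)(1-\zeta^{-2})$ if $d=2$. It is nonzero, because $d=2$ forces $d'\ge3$. So we can take $h_c=(\wp_1-\wp_{1+d})/(\wp_1-\wp_d)$. Finally, as $s\to0$,
\[
\frac{\wp_{1+2d}-\wp_{1+d}}{\wp_{1+d}-\wp_1}\to\zeta\quad(d\ge3),\qquad
\frac{\wp_2-\wp_1}{\wp_4-\wp_1}\to\zeta+2+\zeta^{-1}\quad(d=2),
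\]
and these values generate $\cO_c$.
\end{proof}

\begin{lem}\label{integral}
For each nonconstant $z\in GE^\infty(N)$, the ring $R$ is a finite $\Z[z]$-module.
\end{lem}

\begin{proof}
Write $z=q^{-n}+\cdots$. Then $\Z((q))$ is free over $\Z((1/z))$ with basis $1,\dots,q^{n-1}$. Since $\infty$ is the only pole of $z$, the characteristic polynomial of $f\in R$ over $\Q(z)$ is that of multiplication by $f$ on this module. Its coefficients thus lie in $\Q[z]\cap\Z((1/z))=\Z[z]$. So $R$ is contained in the integral closure of $\Z[z]$ in the function field, which is a finite module.
\end{proof}

By the theorem of Manin and Drinfeld \cite{Drinfeld}, each cuspidal divisor of degree zero has a principal multiple. In view of (S2), for each cusp $c\ne\infty$ we can therefore choose $w_c\in GE^\infty(N)$ vanishing at $c$ and nowhere else. Put
\[
w=\prod_{c\ne\infty}w_c,\qquad \hat w_c=w/w_c,\qquad R_c=R[1/\hat w_c],\qquad S_c=S[1/\hat w_c].
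\]
Multiplication by a power of $\hat w_c$ removes all poles other than $c$ and $\infty$. Hence $R_c$ consists of the elements of $A$ without a pole at $c$, and $S_c$ contains all elements of $A^\times$ without a pole at $c$. As $A$ is generated by its units,
\begin{equation}\label{loc}
S[1/w]=S_c[1/h_c]=A.
\end{equation}
By Lemma~\ref{integral} with $z=w_c$, the values of $R$ at $c$ lie in $\cO_c$. By \eqref{val}, those of $R_c$ lie in $\cO_c[1/d']$.

\begin{lem}\label{crit}
Let $\Lambda=\Z[1/N]$, or let $\Lambda=\Z$ and $N$ be prime. If $S_c\otimes\Lambda$ and $R_c\otimes\Lambda$ have the same image in $\Q(c)$ for each $c\ne\infty$, then $S\otimes\Lambda=R\otimes\Lambda$.
\end{lem}

\begin{proof}
We first show that the $w_c$ are pairwise comaximal in $R\otimes\Lambda$. A minimal prime $\mathfrak p$ of $R$ over $w_c$ has height one. For a prime number $p$, the ideal $pR$ is prime and does not contain $w_c$, since $R/pR\subseteq\F_p((q))$. So $\mathfrak p$ contains no prime number, and it must be the kernel of evaluation at $c$. Suppose that a prime $\mathfrak P$ contains $w_{c_1}$ and $w_{c_2}$ with $c_1\ne c_2$. Then $\mathfrak P$ is the inverse image of a prime of $\cO_{c_1}$ containing $w_{c_2}(c_1)$. By \eqref{val}, $\mathfrak P$ contains the integer $d'$ attached to $c_1$, and by symmetry that attached to $c_2$. Both divide $N$. If $N$ is prime, one of them is $1$, because only one cusp has $d=1$. This proves the comaximality.

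It follows that the $\hat w_c$ generate the unit ideal of $R\otimes\Lambda$, and by integrality that of $S\otimes\Lambda$. So it suffices to prove $S_c\otimes\Lambda=R_c\otimes\Lambda$. We suppress $\Lambda$ from the notation. The kernel of evaluation at $c$ on $R_c$ is $h_cR_c$, so the hypothesis gives $R_c=S_c+h_cR_c$. Iterating, $R_c=S_c+h_c^nR_c$ for all $n$. Since $R_c$ is finite over $S_c$, \eqref{loc} gives $h_c^nR_c\subseteq S_c$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Lemmas~\ref{local} and \ref{crit} give $S[1/N]=R[1/N]$. By Lemma~\ref{integral} and \eqref{loc}, $R/S$ is a finitely generated $\Z[w]$-module annihilated by a power of $N$ and by a power of $w$. It is therefore finite.
\end{proof}

\section{Prime Levels}\label{s5}

When $N$ is prime, no denominators occur at all.

\begin{thm}\label{prime}
If $N=p\ge5$ is prime, then $S=R$.
\end{thm}

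Let $c$ be the unique cusp with $d=1$, and let $\zeta=\ee(1/p)$. In the next lemma, $x$ and $y$ are indeterminates.

\begin{lem}\label{inj}
Let $B=\Z[x,x^{-1},y]/(D_0)$. The substitution \eqref{nodal} with $z=\zeta$ embeds $B/\psi_pB$ in $\Q(c)$.
\end{lem}

\begin{proof}
Let $\F$ be any field, and map $B\otimes\F$ to $\F(v)$ by \eqref{nodal}. The field $\F(v)$ has degree $4$ over $\F(x)$, and it is generated by $x$ and $y$, by \eqref{inv}. Since $D_0$ is monic of degree $4$ in $y$, the map is injective. It sends $\psi_p$ to
\[
\big(v(1-v)^2\big)^{(p^2-1)/2}\,\Phi(1/v-2),
\]
where $\Phi$ is the minimal polynomial of $\zeta+\zeta^{-1}$. Thus, for each prime $l$, the ring $B/lB$ is a domain in which $\psi_p\ne0$. If $l\alpha=\psi_p\beta$ in $B$, then $\beta\in lB$, and so $\alpha\in\psi_pB$. Hence $B/\psi_pB$ is torsion-free, and we may tensor with $\Q$.

The ring $\tilde B=\Q[v,1/(v(1-v))]$ is integral over $B\otimes\Q$, and by \eqref{inv} the two rings agree once $1-8y$ is inverted. As $\Phi(2)=p\ne0$, the elements $\psi_p$ and $1-8y$ are comaximal in $\tilde B$, hence in $B\otimes\Q$. Therefore $(B/\psi_pB)\otimes\Q=\tilde B/\psi_p\tilde B=\Q(c)$.
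\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
We apply Lemma~\ref{crit} with $\Lambda=\Z$. At a cusp with $d'=1$ both images are $\Z$. At the remaining cusp $c$, the units $x,y,\psi_2,\dots,\psi_{p-1}$ have order zero, by (S3). So
\[
C=\Z[x,y,(\psi_2\cdots\psi_{p-1})^{-1}]\subseteq S_c .
\]
The ring $C/DC$ is a quotient of a localization of $B/\psi_pB$, compatibly with the maps to $\Q(c)$. By Lemma~\ref{inj}, the kernel of evaluation at $c$ on $C$ is exactly $DC$. Let $f\in R_c$. By Theorem~\ref{A}, there is a least $n\ge0$ with $D^nf\in C$. If $n>0$, then $D^nf$ vanishes at $c$ and so lies in $DC$, which contradicts minimality. Thus $R_c=C=S_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
Theorem~\ref{phi} supplies $\phi$. A large power of $w$ serves as $h$, since it meets any prescribed lower bounds on the orders at the cusps other than $\infty$. (The construction of $w$ is also valid for $N=4$.) For any choice of $\phi$ and $h$ we have $hF/u\in R$. This ring lies in $S\otimes\Q$ by Sect.~\ref{s4}, and it equals $S$ if $N$ is prime or $N=4$. In general $w^nR\subseteq S$ for some $n$ depending only on $N$, so replacing $h$ by $w^nh$ gives integer coefficients. The last assertion follows from \eqref{fail}.
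\end{proof}

\section{An Obstruction at Composite Levels}\label{s6}

Let $N=pK$, where $p\ge5$ is prime, $K\ge5$ and $p\nmid K$. For a $\Z[1/K]$-algebra $B$, let $\cM_k(B)=H^0(X_1(K)_B,\omega^k)$ be the module of modular forms of weight $k$ in the sense of Katz \cite{Katz}. We use the following standard facts, see also \cite[Sect.~12.3]{DI}. These modules commute with flat base change and obey the $q$-expansion principle. The reduction map $\cM_k(\Z_{(p)})\to\cM_k(\F_p)$ is onto for $k\ge2$. The Hasse invariant is a form of weight $p-1$ over $\F_p$ with expansion $1$; it has zeros, and they are all simple.

\begin{thm}\label{obst}
If $\cM_1(\Z_{(p)})\to\cM_1(\F_p)$ is not onto, then $p$ divides $i(pK)$.
\end{thm}

For example, Buzzard \cite[Theorem 1]{Buzzard} found by computer a weight one cusp form of level $82$ modulo $199$ that does not lift. By Riemann--Roch, the codimension of the cusp forms in $\cM_1$ is the same in every characteristic prime to $K$. So the hypothesis holds, and $199$ divides $i(16318)$. This computation is not used below.

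To prove Theorem~\ref{obst}, we expand functions at $(\C^*/Q^\Z,\zeta)$, where $Q=\ee(\sigma)$ and $\zeta=\ee(1/N)$. Write $\zeta=\zeta_1\zeta_2$ with $\zeta_1,\zeta_2$ of orders $K,p$. Let $O$ be the localization of $\Z[\zeta]$ at a prime above $p$, with uniformizer $\varpi=\zeta_2-1$ and residue field $\F$. Let $V\subseteq O[[Q]]$ consist of the expansions of $\cM_1(O)$ at $(\C^*/Q^\Z,\zeta_1)$. These are the holomorphic weight one forms for $\Gamma_1(K)$, in the variable $\sigma$, with coefficients in $O$. Then
\[
\cR=O+\varpi V+\varpi^2O[[Q]]
\]
is a ring. Call a cusp of $X_1(N)$ \emph{special} if $p|d'$. The cusp $\infty$ is not special.

\begin{lem}\label{units}
If $h\in GE(N)$ has no pole at a special cusp, then its expansion lies in $\cR$.
\end{lem}

\begin{proof}
Write $h=\prod E_k^{a_k}$ as in (S2), and put $g(z)=Q^{1/12}(z,Q/z;Q)_\infty$. The expansion of $h$ is $\prod g(\zeta^k)^{a_k}$, up to a root of unity in $O$. Put $\nu=\sum_{K|k}a_k$ and
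\[
h_0=\eta^{2\nu}(\sigma)\prod_{K\nmid k}g(\zeta_1^k)^{a_k}
=\eta^{2\sum a_k}(\sigma)\prod_{K\nmid k}\Big(\frac{g(\zeta_1^k)}{\eta^2(\sigma)}\Big)^{a_k}.
\]
The quotient $g(\ee(r/K))/\eta^2(\sigma)$ is a constant multiple of a Klein form. By \cite[Chapter 2, K1 and K2]{KL}, it transforms under $\gamma\in\Gamma_1(K)$ with weight $-1$ and multiplier $\lambda(\gamma)^{r^2}$, where $\lambda(\gamma)^{K^*}=1$. The congruences in (S2) now show that $h_0$ transforms with weight $\nu$ and trivial multiplier under $\Gamma_1(K)$.

Every cusp of $\Gamma_1(K)$ has the form $\gamma\infty$, where the lower left entry $n$ of $\gamma\in SL_2(\Z)$ is divisible by $p$. The leading exponents of $h$ and $h_0$ at $\gamma\infty$ both equal $\frac12\sum a_kP_2(kn/N)$, and the corresponding cusp of $X_1(N)$ is special. So $h_0$ is a holomorphic modular form. In particular, $\nu\ge0$ and $h_0\in O[[Q]]$.

If $K|k$, then $g(\zeta^k)\in(1-\zeta_2^k)\eta^2(\sigma)(1+\varpi^2O[[Q]])$. If $K\nmid k$, then
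\[
\frac{g(\zeta^k)}{g(\zeta_1^k)}\equiv1+k\varpi\Big(\frac12-G_k\Big)\pmod{\varpi^2},\qquad
G_k=\frac{1+\zeta_1^k}{2(1-\zeta_1^k)}+\sum_{i,j\ge1}(\zeta_1^{kj}-\zeta_1^{-kj})Q^{ij}.
\]
Here $G_k$ is an Eisenstein series of weight one, so $G_k\in V$. Altogether,
\[
h\in O^\times\varpi^\nu h_0\,\big(1+\varpi(O+V)+\varpi^2O[[Q]]\big).
\]
If $\nu=0$, then $h_0$ is constant. If $\nu=1$, then $h_0\in V$. If $\nu\ge2$, then $h\in\varpi^2O[[Q]]$. In each case $h\in\cR$.
\end{proof}

\begin{lem}\label{G}
For each $\bar f\in\cM_1(\F_p)$ there is a $G\in A\otimes\Z_{(p)}$, without poles at the special cusps, whose expansion is $\varpi$ times a series in $O[[Q]]$ that reduces to the expansion of $\epsilon\bar f$ for some $\epsilon\in\F^\times$.
\end{lem}

\begin{proof}
Over $A\otimes\Z_{(p)}$, put the universal curve in the form $Y^2=X^3+a_4X+a_6$, with differential $dX/2Y$. Write $P=P_1+P_2$ with $P_1,P_2$ of orders $K,p$. Forms of level $K$ will be evaluated at $(\cE,P_1)$. Set
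\[
\xi=X(P_2),\qquad\theta=\frac{X(P_2)-X(2P_2)}{Y(P_2)}.
\]
These have weights $2$ and $-1$, and $\theta$ is a unit because $p\ge5$. Let $n=(p^2-1)/2$. The $p$th division polynomial gives a relation $\sum_{j=0}^nc_j\xi^{n-j}=0$, where $c_0=p$ and $c_j\in\Z[a_4,a_6]$ has weight $2j$. For $j\ge1$ the form $c_j\bar f$ has weight at least $3$, so it lifts to some $f_j\in\cM_{2j+1}(\Z_{(p)})$. Define
\[
G=\frac{\theta^{p^2}}p\sum_{j=1}^nf_j\,\xi^{n-j}.
\]
This has weight zero. The sum reduces modulo $p$ to $\bar f\sum_{j\ge0}c_j\xi^{n-j}=0$, so $G\in A\otimes\Z_{(p)}$. At a special cusp, $P_2$ is a nontrivial $p$th root of unity on the Tate curve. Hence $\xi$, $\theta$ and $G$ are finite there.

At $(\C^*/Q^\Z,\zeta)$, the series for the coordinates of the Tate curve give
\[
\xi\in\varpi^{-2}(1+\varpi O[[Q]]),\qquad\theta\in-\tfrac34\varpi(1+\varpi O[[Q]]).
\]
Let $\tilde f\in\Z_{(p)}[\zeta_1][[Q]]$ be any series lifting the expansion of $\bar f$. Then $f_j=c_j\tilde f+pe_j$ with $e_j\in O[[Q]]$. Using $\sum_{j\ge1}c_j\xi^{n-j}=-p\xi^n$, we get
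\[
G=\theta^{p^2}\xi^n\Big(-\tilde f+\sum_{j=1}^ne_j\xi^{-j}\Big)\equiv(3/4)^{p^2}\varpi\tilde f\pmod{\varpi^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{obst}]
Suppose that $p\nmid i(N)$. Take any $\bar f\in\cM_1(\F_p)$, and let $G$ be as in Lemma~\ref{G}. Let $w'$ be the product of the $w_c$ over the nonspecial cusps $c\ne\infty$. For large $j$ we have $(w')^jG\in R\otimes\Z_{(p)}=S\otimes\Z_{(p)}$. Lemma~\ref{units} applies to $1/w'$ and to all of $GE^\infty(N)$, so $G\in\cR$. Hence $\bar f$ differs from the reduction of a form in $\cM_1(O)$ by a weight one form with constant expansion. If this constant were nonzero, the $(p-1)$st power of that form would be a nonzero multiple of the Hasse invariant, whose zeros are simple. So the constant is zero. Thus $\cM_1(\Z_{(p)})\otimes\F\to\cM_1(\F)$ is onto, contrary to the hypothesis.
\end{proof}

Calegari \cite{Calegari} proved that nonliftable forms of weight one exist for every $p$. We need them at many levels, and we include a proof of a suitable variant. It uses auxiliary primes in the manner of Taylor and Wiles, as applied to weight one by Calegari and Geraghty \cite{CG}.

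\begin{lem}\label{nonlift}
Let $p\ge7$. Let $l_0>3$ be a prime with $l_0\equiv3\pmod4$, and let $L=\Q(\sqrt{-l_0})$. Let $l_1\equiv1\pmod3$ be a prime split in $L$, and let $l_2,l_3\equiv1\pmod p$ be distinct primes inert in $L$. If $p\nmid K$, $l_0l_1|K$, $l_2\,\|\,K$ and $l_3\,\|\,K$, then $\cM_1(\Z_{(p)})\to\cM_1(\F_p)$ is not onto.
\end{lem}

\begin{proof}
Let $X=X_1(K)_{\Z_p}$ and $H^j=H^j(X,\omega)$. Suppose that the map is onto. Then $H^1$, like $H^0$, is torsion-free.

Take a prime $\mathfrak l$ of $L$ above $l_1$, and extend a cubic character of $(\cO_L/\mathfrak l)^\times/\{\pm1\}$ to a ray class character of $3$-power order. The induced representation $\rho_0$ belongs to a weight one theta series of level $l_0l_1$. Its projective image is dihedral of order $2\cdot3^a$ with $a\ge1$, the rotation subgroup has fixed field $L$, and the same is true modulo $p$. Let $\mathfrak m$ be the corresponding maximal ideal in the algebra over $\Z_p$ of Hecke operators $T_r$ with $r\nmid pK$ prime. Then $H^0_{\mathfrak m}\ne0$.

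Let $\Delta\cong(\Z/p)^2$ be the subgroup of $(\Z/l_2)^\times\times(\Z/l_3)^\times\subseteq(\Z/K)^\times$ killed by $p$, acting by diamond operators. We claim that it acts trivially on $H^0_{\mathfrak m}$ and $H^1_{\mathfrak m}$. This can be checked over $\overline\Q_p$. By Serre duality, $H^1$ is then dual to the weight one cusp forms, with $T_r$ adjoint to $\langle r\rangle^{-1}T_r$, see \cite[Sect.~3.2]{CG}. By Deligne and Serre \cite{DS}, each system of eigenvalues in $H^0$ or $H^1$ is thus given by the traces of a two-dimensional Galois representation $\rho$ with finite image and conductor dividing $K$, and the diamond operators act through $(\det\rho)^{\pm1}$. If the system belongs to $\mathfrak m$, then $\rho$ reduces to a conjugate of the reduction of $\rho_0$.

Assume that $\det\rho$ is nontrivial on $\Delta$. For $l=l_2$ or $l_3$, the conductor exponent of $\rho$ at $l$ is then one, and inertia acts as $1\oplus\chi$ with $\chi$ of order divisible by $p$. The decomposition group preserves the two eigenlines, so its projective image is cyclic of order divisible by $p$. The projective image of $\rho$ is nonabelian and has an element of order $p\ge7$, so it is dihedral. The cyclic group above lies in its rotation subgroup, which reduces to the rotation subgroup for $\rho_0$. Hence $l$ splits in $L$. This contradiction proves the claim.

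The group $\Delta$ acts freely on $X$. Indeed, the automorphism group of an elliptic curve has order dividing $24$, and an operator $\langle j\rangle$ fixing a cusp has $j\equiv\pm1$ modulo every prime factor of $K$. So there is a Hecke-equivariant spectral sequence $H^i(\Delta,H^j)\Rightarrow H^{i+j}(X/\Delta,\omega)$. It has two rows, and its limit vanishes in degree $3$. Therefore
\[
H^1(\Delta,H^1_{\mathfrak m})\longrightarrow H^3(\Delta,H^0_{\mathfrak m})
\]
is onto. This is impossible, because $H^1(\Delta,\Z_p)=0$ and $H^3(\Delta,\Z_p)\cong\Z/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
The finiteness and parts (1) and (2) were proved in Sects.~\ref{s4} and \ref{s5}. For (3), recall a consequence of the Chinese remainder theorem. If a set of primes has divergent reciprocal sum and $\epsilon>0$, then it has a finite subset such that all integers, outside a set of density less than $\epsilon$, are exactly divisible by at least two members of that subset.

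Fix $p\ge7$. Apply this fact first to the primes $l_0\equiv3\pmod4$ other than $3$ and $p$. For each of the finitely many $l_0$ so obtained, apply it to the possible primes $l_1$ and to the possible primes $l_2,l_3$, as Dirichlet's theorem permits. It follows that almost every $K$ prime to $p$ satisfies the hypotheses of Lemma~\ref{nonlift}, and then $p\,|\,i(pK)$ by Theorem~\ref{obst}. One more application, to the primes $p\ge7$, shows that $i(N)>1$ for almost all $N$.
\end{proof}

\end{document}
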